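\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\tail}{\operatorname{Tail}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[A short proof of Harnack's inequality]{A short proof of Harnack's inequality for parabolic nonlocal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Str\"omqvist's Harnack inequality for parabolic nonlocal equations with measurable symmetric kernels. One energy estimate, with one fixed cutoff function, bounds a subsolution by its weighted $L^1$ norm. Applied to a function of time minus the solution, the same bound gives the weak Harnack inequality. The solution need not be globally positive, and the equation is only needed locally.
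\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns weak solutions of
\begin{equation}\label{maineq}
\partial_t u+\L u=0,\qquad \L u(x,t)=\text{P.V.}\int_{\R^n}(u(x,t)-u(y,t))K(x,y,t)\,dy,
\end{equation}
for $0<t<T$. Here $n\ge1$, and the kernel is measurable and satisfies
\begin{equation}\label{ellipticity}
\frac{\Lambda^{-1}}{|x-y|^{n+2s}}\le K(x,y,t)=K(y,x,t)\le\frac{\Lambda}{|x-y|^{n+2s}}
\end{equation}
with fixed $s\in(0,1)$ and $\Lambda\ge1$. Our aim is to derive the Harnack inequality of Str\"omqvist \cite{Str} from a single energy estimate, without using any regularity theory.

\subsection{Notation}
We write $v_\pm=\max\{\pm v,0\}$, $B_r=B_r(0)$ and
\[
U^-(x_0,t_0,r)=B_r(x_0)\times(t_0-r^{2s},t_0).
\]
Suprema and infima over balls and cylinders are essential ones. The parabolic tail of $v$ is
\[
\tail(v;x_0,R,t_1,t_2)=\frac{R^{2s}}{t_2-t_1}\int_{t_1}^{t_2}\int_{\R^n\setminus B_R(x_0)}\frac{|v(x,t)|}{|x-x_0|^{n+2s}}\,dx\,dt.
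\]
In the proofs we work instead with the weighted mass, a function of $t$:
\[
m(v)=\int_{\R^n}v(y,t)\,\omega(y)\,dy,\qquad \omega(y)=(1+|y|)^{-n-2s}.
\]
The letters $c$ and $C$ stand for positive constants determined by $n,s,\Lambda$.

\subsection{Main results and overview of related literature}
Weak solutions are defined in Section \ref{sec_weak}. The solutions in $\R^n\times(0,T)$ considered in \cite{Str} are solutions in every cylinder $B_{2r}(x_0)\times(0,T)$. The following statement therefore contains \cite[Theorem 1.1]{Str}.

\begin{theorem}[Harnack inequality]\label{Harnack}
Let $0<r<R/2$, $t_0>r^{2s}$ and $\alpha\in(1,2^{2s})$, and assume that
\[
t_1=t_0+2r^{2s}-\alpha(r/2)^{2s}<T.
\]
If $u$ solves \eqref{maineq} in $B_{2r}(x_0)\times(0,T)$ and $u\ge0$ in $B_R(x_0)\times(t_0-r^{2s},t_1)$, then
\[
\sup_{U^-(x_0,t_0,r/2)}u\le C\left(\inf_{U^-(x_0,t_1,r/2)}u+\Big(\frac rR\Big)^{2s}\tail(u_-;x_0,R,t_0-r^{2s},t_1)\right).
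\]
The constant depends only on $n,s,\Lambda$, and in particular not on $\alpha$.
\end{theorem}

It follows from the next two theorems, which we state at unit scale. Neither has a sign hypothesis.

\begin{theorem}[Local boundedness]\label{thm_localbound}
Let $u$ be a subsolution in $B_2\times(0,T)$, let $0<\tau\le1$ and $\tau<t<T$. Let $h$ be an absolutely continuous function on $[t-\tau,t]$, and put
\begin{equation}\label{defG}
w=u+h,\qquad G=m(w_+)+\big(h'-\Lambda^{-1}m(w_-)\big)_+ .
\end{equation}
Then
\[
\sup_{B_{1/2}}w(\cdot,t)\le C\tau^{-1-\frac n{2s}}\int_{t-\tau}^{t}G\,d\sigma .
\]
\end{theorem}

\begin{theorem}[Weak Harnack inequality]\label{weakHarnack}
For each $\tau\in(0,1]$ there are $\delta\in(0,\tau)$ and $C_\tau$, depending only on $n,s,\Lambda,\tau$, such that every supersolution $u$ in $B_2\times(0,T)$ satisfies, for $\tau<t<T$,
\[
\int_{t-\delta}^{t}m(u_+)\,d\sigma\le 2\Lambda\inf_{B_{1/2}}u(\cdot,t)+C_\tau\int_{t-\tau}^{t}m(u_-)\,d\sigma .
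\]
\end{theorem}

For time-independent kernels, parabolic Harnack inequalities were first obtained by probabilistic methods \cite{BL,CK}. The proof in \cite{Str} combines the Moser scheme of Felsinger and Kassmann \cite{FK} (iterations for positive and negative powers, a logarithmic estimate and the Bombieri--Giusti lemma) with a De Giorgi iteration and estimates of tails. Kassmann and Weidner \cite{KW} treated local solutions. They proved an $L^2$--$L^\infty$ bound with a tail that is integrated in time and, separately, a weak Harnack inequality that controls this tail. Liao and Weidner \cite{LW} showed that for nonnegative global solutions the two time intervals may overlap.

The two works closest to ours are recent, and both cover nonlinear equations. Prasad \cite{Pra} obtains a Harnack inequality with no time gap, and also applies his method to the linear case. He starts from known results on local boundedness and continuity, and adds a stopping time argument, a De Giorgi lemma and barriers built from an auxiliary Dirichlet problem. Cassanello, De Filippis and Stanko \cite{CDS}, following an approach they attribute to Liao, prove a lower bound of the type in Theorem \ref{weakHarnack} by a De Giorgi iteration with moving levels. In the range that includes \eqref{maineq}, they combine it with a separate local $L^\infty$ estimate.

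Thus Theorem \ref{Harnack}, local solutions and the absence of a time gap are all known, and our contribution is the proof. It has two points that we have not seen elsewhere. First, we separate short jumps from long ones at a distance $\rho(x,t)$ that vanishes on the parabolic boundary, and take $\rho^{n+2s}$ as the cutoff function. The long jumps then absorb every singular term that the cutoff creates, at the cost of a multiple of $m(w_+)$. This leads directly from $L^1$ to $L^\infty$, with no shrinking cylinders, Sobolev embedding, interpolation or a priori boundedness. Second, keeping $m(w_-)$ in \eqref{defG} makes the weak Harnack inequality a corollary of the upper bound, so supersolutions need no theory of their own.

The other ingredients are borrowed. Absorbing a tail into a time-dependent level is an idea of \cite{KW}. The favourable interaction between positive and negative parts was exploited in \cite{CCV,Coz}. Letting it raise a level in time goes back to Silvestre \cite{Sil} for equations in nondivergence form, and is central to \cite{Pra,CDS}. Splitting the kernel at a fixed distance is standard in heat kernel theory \cite{BGK}, as is the use of a Faber--Krahn inequality for mean value estimates \cite{Gri}. The iteration in Section \ref{sec_localbound} is Stampacchia's \cite{Sta}. We use the pointwise lower bound in \eqref{ellipticity} throughout. As in \cite{Str}, and unlike in \cite{KW}, the constants are not claimed to be uniform as $s\to1$.

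\subsection{Outline of the paper}
Section \ref{prel} contains the definition of weak solutions and the energy estimate. Theorems \ref{thm_localbound}, \ref{weakHarnack} and \ref{Harnack} are proved in Sections \ref{sec_localbound}, \ref{sec_weakHarnack} and \ref{sec_Harnack}, in that order.

\section{Preliminaries and tools}\label{prel}

\subsection{Weak solutions}\label{sec_weak}
We abbreviate $v(x,t)$ to $v_x$ and set
\[
\E(v,\phi)=\frac12\iint_{\R^n\times\R^n}(v_x-v_y)(\phi_x-\phi_y)K(x,y,t)\,dx\,dy,
\]
leaving the dependence on $t$ implicit. Omitting the factor $\frac12$ would only change $\Lambda$.

\begin{definition}
Let $B$ be a ball. Suppose that $u\in C(J;L^2(B))\cap L^2(J;H^s(B))$ and $m(|u|)\in L^1(J)$ for each compact interval $J\subset(0,T)$. We call $u$ a subsolution in $B\times(0,T)$ if
\begin{equation}\label{weak}
\int_B\big(u(x,b)-u(x,a)\big)\phi(x)\,dx+\int_a^b\E(u,\phi)\,dt\le0
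\end{equation}
whenever $0<a<b<T$ and $\phi\in H^s(\R^n)$ is nonnegative with compact support in $B$. We call $u$ a supersolution if $-u$ is a subsolution, and a solution if it is both.
\end{definition}

The energy class in \cite{Str} is given by $u\in L^2(0,T;H^s(\R^n))$ and $\partial_tu\in L^2(0,T;H^{-s}(\R^n))$. Such functions lie in $C([0,T];L^2(\R^n))$, and test functions of the form $\eta(t)\phi(x)$ give \eqref{weak} in every ball.

\subsection{A Faber--Krahn inequality}
The only functional inequality we need is the following well-known one; compare \cite[Lemma 6.1]{Hitch}.

\begin{lemma}\label{lemma_FK}
If $f\in H^s(\R^n)$ vanishes outside a set $A$ with $|A|\le a$, where $a>0$, then $\E(f,f)\ge c\,a^{-2s/n}\int f^2\,dx$.
\end{lemma}

\begin{proof}
The ball of measure $2a$ centered at any point $x$ meets $\R^n\setminus A$ in a set of measure at least $a$. Hence $\int_{\R^n\setminus A}K\,dy\ge c\,a^{-2s/n}$. Now use $\E(f,f)\ge\int_Af_x^2\int_{\R^n\setminus A}K\,dy\,dx$.
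\end{proof}

\subsection{A Caccioppoli type inequality}
Let $u,h,w,G$ be as in Theorem \ref{thm_localbound}, and translate time so that the interval $[t-\tau,t]$ becomes $[0,\tau]$. For $0<\e\le1-s$ and $0\le t\le\tau$, define
\begin{equation}\label{cutoff}
d(x)=(1-|x|)_+,\qquad \rho(x,t)=\e\,t^{\frac1{2s}}\,d(x)^{\frac1{1-s}},\qquad \psi=\rho^{n+2s}.
\end{equation}
The exponents are chosen so that
\begin{equation}\label{rho}
\rho\le1,\quad |\nabla\rho|\le1,\quad \rho^{2-2s}\le d^2,\quad \rho^{2s}\le\e^{2s}t,\quad \partial_t\psi=\frac{n+2s}{2s}\,\frac{\psi}{t}.
\end{equation}
The function $\psi$ is Lipschitz, and it vanishes for $t=0$ and for $|x|\ge1$.

\begin{lemma}\label{lemma_cacc}
There are $\e$ and $C_1$, depending only on $n,s,\Lambda$, with the following property. Let $\lambda>0$ be absolutely continuous on $[0,\tau]$ with $\lambda'\ge C_1G$, and put
\[
f=(\psi w-\lambda)_+,\qquad A=A(t)=\{x:f(x,t)>0\},\qquad Y(t)=\int f^2\,dx.
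\]
Then $Y$ is continuous on $[0,\tau]$, $Y(0)=0$, and in the sense of distributions
\[
Y'+\E(f,f)\le C\lambda^2|A|\qquad\text{on }(0,\tau).
\]
\end{lemma}

\begin{proof}
The first two claims are clear. Write $v=w_+$ and $U=\psi v$, so that $f=(U-\lambda)_+\le U$ and $A\subset B_1$. Constants in this proof do not depend on $\e$.

\emph{Step 1: testing with $\psi f$.} Since $\E(u,\cdot)=\E(w,\cdot)$, this test function gives
\begin{equation}\label{tested}
\frac12Y'+\E(w,\psi f)\le\int(\psi h'-\lambda')f\,dx+\frac{n+2s}{2st}\int Uf\,dx.
\end{equation}
The justification is the usual one. Let $u_\nu(t)=\nu^{-1}\int_t^{t+\nu}u\,d\sigma$ and $f_\nu=(\psi(u_\nu+h)-\lambda)_+$. Use \eqref{weak} on $(t,t+\nu)$ with $\phi=\psi f_\nu(\cdot,t)$, apply the chain rule to $\int f_\nu^2\,dx$, and integrate in $t$. As $\nu\to0$, we have $f_\nu\to f$ in $C_tL^2_x$ and weakly in $L^2_tH^s_x$. On functions vanishing outside $B_1$, the functional $\E(u,\cdot)$ is the sum of an element of $L^2_tH^{-s}_x$, coming from $B_2\times B_2$, and an element of $L^1_tL^2_x$. Its time averages converge in these norms, and \eqref{tested} follows in the limit.

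For $x\in B_1$ we have $|x-y|\le1+|y|$, so $K\ge\Lambda^{-1}\omega(y)$. As $fw_-=0$,
\begin{equation}\label{good}
\E(w,\psi f)-\E(v,\psi f)=\iint\psi_xf_x\,w_-(y,t)K\,dx\,dy\ge\Lambda^{-1}m(w_-)\int\psi f\,dx.
\end{equation}
It remains to bound $\E(v,\psi f)=\frac12\iint DK\,dx\,dy$ from below at a fixed time, where
\[
D=(v_x-v_y)(\psi_xf_x-\psi_yf_y).
\]
Call the pair $(x,y)$ \emph{near} if $|x-y|<\min\{\rho_x,\rho_y\}$, and \emph{far} otherwise. Only pairs with $x\in A$ or $y\in A$ contribute.

\emph{Step 2: near pairs.} By symmetry suppose that $U_x\ge U_y$, so that $x\in A$. Put
\[
\theta=\psi_x/\psi_y,\qquad b=f_x-f_y,\qquad e_1=(1-\theta)U_y,\qquad e_2=(1-\theta^{-1})f_y.
\]
Then $D=(U_x-U_y+e_1)(b+e_2)$. If $f_y>0$, then $U_x-U_y=b$. If $f_y=0$, then $e_2=0$ and $U_x-U_y\ge b\ge0$. In both cases
\[
D\ge(b+e_1)(b+e_2)=\tfrac12(b+e_1+e_2)^2+\tfrac12(b^2-e_1^2-e_2^2).
\]
Since $|\nabla\rho|\le1$, the ratio $\rho_x/\rho_y$ lies in $[\frac12,2]$, and hence so does $d_x/d_y$. As $\theta$ is a fixed power of $d_x/d_y$, we get $|1-\theta^{\pm1}|\le C|x-y|/d_x$. Therefore
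\begin{equation}\label{near}
D\ge\tfrac12(f_x-f_y)^2-CU_x^2\,\frac{|x-y|^2}{d_x^2}.
\end{equation}
By \eqref{rho}, the integral of $|x-y|^2K$ over the points $y$ near $x$ is at most $C\rho_x^{2-2s}\le Cd_x^2$. So the last term in \eqref{near} lowers $\E(v,\psi f)$ by at most $C\int_AU^2\,dx$.

\emph{Step 3: far pairs.} Expanding $D$ and using $U_xf_x+U_yf_y\ge(f_x-f_y)^2$, we find
\begin{equation}\label{far}
D\ge\tfrac12(f_x-f_y)^2+\big(\tfrac12U_x-\psi_xv_y\big)f_x+\big(\tfrac12U_y-\psi_yv_x\big)f_y.
\end{equation}
Fix $x\in A$. Every $y$ with $|x-y|\ge\rho_x$ is far from $x$. Conversely, if $y$ is far from $x$, then $|x-y|\ge\rho_x/2$ because $|\nabla\rho|\le1$. For such $y$ we have $1+|y|\le2+|x-y|\le5|x-y|/\rho_x$, that is, $\psi_xK\le C_1\omega(y)$ with $C_1=5^{n+2s}\Lambda$. Hence
\[
\int_{y\text{ far}}\big(\tfrac12U_x-\psi_xv_y\big)K\,dy\ge c\rho_x^{-2s}U_x-C_1m(v)\ge\frac{c}{\e^{2s}t}U_x-C_1m(v).
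\]

\emph{Step 4: conclusion.} Integrating \eqref{near} and \eqref{far} against $\frac12K$ gives
\[
\E(v,\psi f)\ge\frac12\E(f,f)+\frac{c}{\e^{2s}t}\int Uf\,dx-C_1m(v)\int f\,dx-C\int_AU^2\,dx.
\]
On $A$ we have $U^2=(f+\lambda)^2\le2Uf+\lambda^2$. We combine this with \eqref{tested} and \eqref{good}, and use $t\le1$ and $0\le\psi\le1\le C_1$, to obtain
\[
\frac12Y'+\frac12\E(f,f)\le(C_1G-\lambda')\int f\,dx+\frac{C-c\,\e^{-2s}}{t}\int Uf\,dx+C\lambda^2|A|.
\]
The first term on the right is nonpositive by hypothesis. So is the second, once $\e$ is fixed small enough.
\end{proof}

\section{Local boundedness}\label{sec_localbound}

\begin{proof}[Proof of Theorem \ref{thm_localbound}]
We continue to work on $[0,\tau]$. Let $\ell(t)=C_1\int_0^tG\,d\sigma$ and fix $k_0>\ell(\tau)$. For $k\ge k_0$ put
\[
a(k)=\sup_{0\le t\le\tau}\big|\{x:\psi(x,t)w(x,t)>k+\ell(t)\}\big|\le|B_1|.
\]
Apply Lemma \ref{lemma_cacc} with $\lambda=k+\ell\le2k$. If $a(k)>0$, Lemma \ref{lemma_FK} turns its conclusion into
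\[
Y'+c\,a(k)^{-2s/n}\,Y\le Ck^2a(k),\qquad Y(0)=0.
\]
Hence $Y\le C_2k^2a(k)^{1+2s/n}$ on $[0,\tau]$, with $C_2=C_2(n,s,\Lambda)$. This is also true if $a(k)=0$. By Chebyshev's inequality,
\begin{equation}\label{stamp}
(k'-k)^2a(k')\le C_2k^2a(k)^{1+2s/n}\qquad\text{for }k'>k\ge k_0.
\end{equation}
Define $M>0$ and the levels $k_j$ by
\[
M^2=2C_2|B_1|^{2s/n},\qquad k_{j+1}=(1+M2^{-js/n})k_j.
\]
Then \eqref{stamp} gives $a(k_j)\le2^{-j}|B_1|$ by induction. The product $\prod_j(1+M2^{-js/n})$ converges, so $k_j\le Ck_0$ for all $j$. Thus $a(Ck_0)=0$, and in particular
\[
\psi(\cdot,\tau)\,w(\cdot,\tau)\le Ck_0+\ell(\tau)\qquad\text{a.e.}
\]
By \eqref{cutoff}, $\psi(\cdot,\tau)\ge c\,\tau^{1+\frac{n}{2s}}$ in $B_{1/2}$. Letting $k_0$ decrease to $\ell(\tau)$ proves the theorem.
\end{proof}

\section{Weak Harnack inequality}\label{sec_weakHarnack}

\begin{proof}[Proof of Theorem \ref{weakHarnack}]
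For $\delta\in(0,\tau)$ to be chosen, let
\[
h=0\ \text{ on }[t-\tau,t-\delta],\qquad h(\sigma)=\Lambda^{-1}\int_{t-\delta}^{\sigma}m(u_+)\ \text{ for }\sigma\in[t-\delta,t].
\]
We apply Theorem \ref{thm_localbound} to the subsolution $-u$, so that $w=h-u$. Since $h\ge0$, we have $w_+\le u_-+h$ and $w_-\ge u_+-h$. Together with $h'\le\Lambda^{-1}m(u_+)$, this gives
\[
G\le m(u_-)+2m(1)h.
\]
Moreover $\int_{t-\tau}^th\,d\sigma\le\delta h(t)$. With $L=C\tau^{-1-\frac n{2s}}$ the constant of Theorem \ref{thm_localbound}, we conclude that
\[
h(t)-\inf_{B_{1/2}}u(\cdot,t)\le L\int_{t-\tau}^tm(u_-)\,d\sigma+2Lm(1)\,\delta\,h(t).
\]
Choose $\delta$ so that $2Lm(1)\delta\le\frac12$, absorb the last term, and multiply by $2\Lambda$.
\end{proof}

\section{The Harnack inequality}\label{sec_Harnack}

\begin{proof}[Proof of Theorem \ref{Harnack}]
The function $u(x_0+rx,r^{2s}t)$ solves \eqref{maineq} with the kernel $r^{n+2s}K(x_0+rx,x_0+ry,r^{2s}t)$, which again satisfies \eqref{ellipticity}. The tail is unchanged when $R$ is replaced by $R/r$ and the times are rescaled. We may therefore take $x_0=0$ and $r=1$. Since $u_-=0$ in $B_R\times(t_0-1,t_1)$ and $t_1-t_0<2$,
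\begin{equation}\label{N}
N:=\int_{t_0-1}^{t_1}m(u_-)\,d\sigma\le3R^{-2s}\tail(u_-;0,R,t_0-1,t_1).
\end{equation}

Let $\tau=1-2^{-2s}$ and take $\delta$ from Theorem \ref{weakHarnack}. Both depend only on $n,s,\Lambda$. The interval $J=[t_0-2^{-2s},t_1]$ has length less than $2$, and $[t-\tau,t]\subset[t_0-1,t_1]$ for every $t\in J$.

Suppose that $t,t'\in J$ and $0\le t'-t\le\delta/2$. We use Theorem \ref{thm_localbound} with $h=0$ and with $\delta/2$ in place of $\tau$, and then Theorem \ref{weakHarnack}:
\[
\sup_{B_{1/2}}u(\cdot,t)\le C\int_{t-\delta/2}^{t}m(u_+)\,d\sigma\le C\int_{t'-\delta}^{t'}m(u_+)\,d\sigma\le C\Big(\inf_{B_{1/2}}u(\cdot,t')+N\Big).
\]
For arbitrary $t\le t'$ in $J$, divide $[t,t']$ into $\lceil4/\delta\rceil$ equal parts and apply this estimate to each part. Bounding the infimum by the supremum at the intermediate times, we obtain
\begin{equation}\label{slices}
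\sup_{B_{1/2}}u(\cdot,t)\le C\Big(\inf_{B_{1/2}}u(\cdot,t')+N\Big)\qquad\text{for all }t\le t'\text{ in }J.
\end{equation}
Finally, $\alpha<2^{2s}$ implies $t_1-2^{-2s}>t_0$. Hence \eqref{slices} applies to every $t\in(t_0-2^{-2s},t_0)$ and every $t'\in(t_1-2^{-2s},t_1)$. In view of \eqref{N}, this is the assertion of the theorem.
\end{proof}

\end{document}
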